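\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\col}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Metric powers of the $p$-Bures--Wasserstein distance]
{Metric powers of the $p$-Bures--Wasserstein distance for every $p>0$\\[0.5ex]
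(with application to $3\times3$ block matrices)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distance $D_p(A,B)=(\tr A^p+\tr B^p-2\|A^{1/2}B^{1/2}\|_p^p)^{1/2}$ between positive semidefinite matrices of size at least two is known to be a metric exactly when $1\le p\le2$. We determine its metric powers for every $p>0$: the function $D_p^\gamma$ is a metric if and only if $0<\gamma\le\min\{p,1,2/p\}$. The proof rests on a weighted three-point inequality, obtained from tracial joint spectral measures when $p>2$ and from a determinant inequality when $p<1$. For $p<1$ we also show that the best constant in the triangle inequality for $D_p$ itself is $(2-2^{1-p})^{-1/2}$. This gives the sharp form of the Lin--van den Driessche block matrix inequality in that range.
\end{abstract}
\maketitle

\section{Introduction}

Write $\pp_n$ for the complex positive semidefinite matrices of size $n$. For $p>0$, put $\|X\|_p^p:=\tr|X|^p$. The \emph{affinity} and the \emph{$p$-Bures--Wasserstein distance} of $A,B\in\pp_n$ are
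\[
  \Phi_p(A,B):=\|A^{1/2}B^{1/2}\|_p^p,
  \qquad
  D_p(A,B):=\bigl(\tr A^p+\tr B^p-2\Phi_p(A,B)\bigr)^{1/2}.
\]
The values $p=1$ and $p=2$ give the Bures--Wasserstein and Hilbert--Schmidt metrics.

\citet[Theorem~1.1]{sra2026} proved that $D_p$ is a metric for $1\le p\le2$, answering a question of \citet{km2024}. Independently, \citet{vo2026} obtained this result for semifinite von Neumann algebras. For all other $p$ the triangle inequality fails in dimension two. This is due to \citet[Proposition~8]{km2024} for $p<1$, to \citet{zhang2026} for $p=4$, and to \citet[Theorem~1.3]{vo2026} for every $p>2$. The last three papers use the parameter $2/p$ and the variables $A^p,B^p$.

When a divergence is not a metric, a classical problem is to find its largest power that is one. \citet{cf1962} solved this problem for divergences of Hellinger type between probability measures. We solve it for the whole family $D_p$. Set
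\[
  \gamma_p:=\min\Bigl\{p,\ 1,\ \frac2p\Bigr\}.
\]

\begin{theorem}[Metric powers]\label{thm:main}
For every $p>0$ and all $A,B,C\in\pp_n$,
\begin{equation}\label{eq:main}
  D_p(A,C)^{\gamma_p}\le D_p(A,B)^{\gamma_p}+D_p(B,C)^{\gamma_p}.
\end{equation}
For $n\ge2$ and $\gamma>0$, the function $D_p^\gamma$ is a metric on $\pp_n$ if and only if $\gamma\le\gamma_p$.
\end{theorem}

On $[1,2]$ this is the theorem of Sra and of Vuong and Osaka. To our knowledge the ranges $p<1$ and $p>2$ are new. They require different arguments, which lead to the same intermediate estimate.

\begin{theorem}[Weighted three-point inequality]\label{thm:weighted}
Let $p>0$ and $q:=2/\gamma_p=\max\{2/p,2,p\}$. For $A,B,C\in\pp_n$ and $0<\nu\le1/2$,
\begin{equation}\label{eq:weighted}
  (1-\nu)D_p(A,C)^2\le D_p(B,C)^2+(\nu^{1-q}-1)D_p(A,B)^2.
\end{equation}
\end{theorem}

\medskip\noindent\emph{\textbf{The sharp constant.}}
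The triangle inequality can also be repaired by a constant factor. For $0<p\le2$, put
\[
  \kappa_p:=\min\{1,\ 2-2^{1-p}\}.
\]

\begin{theorem}[Euclidean comparison]\label{thm:comparison}
Let $0<p\le2$ and $B,A_1,\dots,A_m\in\pp_n$. There are vectors $\xi_1,\dots,\xi_m\in\reals^m$ such that, for all $i,j$,
\begin{equation}\label{eq:comparison}
  \|\xi_i\|=D_p(B,A_i),\qquad \|\xi_i-\xi_j\|^2\ge\kappa_pD_p(A_i,A_j)^2.
\end{equation}
In particular, for all $A,B,C\in\pp_n$,
\begin{equation}\label{eq:quasi}
  D_p(A,C)\le\kappa_p^{-1/2}\bigl(D_p(A,B)+D_p(B,C)\bigr).
\end{equation}
For $n\ge2$, the constant $\kappa_p$ is optimal in both statements.
\end{theorem}

For $1\le p\le2$ we have $\kappa_p=1$, and \eqref{eq:comparison} strengthens the known triangle inequality to the \emph{monopolar comparisons} in the terminology of \citet{lpz2019}. Among complete length spaces, these comparisons characterize nonnegative curvature.

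\medskip\noindent\emph{\textbf{Block matrices.}}
\citet[Conjecture~5.1]{lvd2014} conjectured that $[\|H_{ij}\|_p^p]\succeq0$ for $1\le p\le2$ whenever $[H_{ij}]$ is a positive semidefinite $3\times3$ block matrix. \citet{drury2014} proved the case $p=1$, and \citet{sra2026} and \citet{vo2026} proved the conjecture. Theorem~\ref{thm:comparison} identifies the exact correction needed below $p=1$.

\begin{theorem}[Block positivity]\label{thm:block}
Let $0<p\le2$, let $[H_{ij}]_{i,j=1}^3\succeq0$ be a block matrix, and put $K_{ij}:=\|H_{ij}\|_p^p$ and $\lambda_p:=\max\{1,2^{(1-p)/2}\}$. Then
\begin{equation}\label{eq:block}
  \begin{bmatrix}
    \lambda_pK_{11}&K_{12}&K_{13}\\
    K_{21}&\lambda_pK_{22}&K_{23}\\
    K_{31}&K_{32}&\lambda_pK_{33}
  \end{bmatrix}\succeq0.
\end{equation}
No smaller factor than $\lambda_p$ has this property.
\end{theorem}

\subsection{Barycenters}
The variance inequality of \citet[Theorem~C.4]{sra2026} bounds the optimal value of the barycenter problem when $1\le p\le2$. It extends with the constant $\kappa_p$.

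\begin{corr}[Variance inequality]\label{cor:variance}
Let $0<p\le2$ and $A_1,\dots,A_m\in\pp_n$, and let $w$ be a probability vector. Then
\begin{equation}\label{eq:variance}
  \inf_{B\in\pp_n}\sum_iw_iD_p(B,A_i)^2\ge\kappa_p\sum_{i<j}w_iw_jD_p(A_i,A_j)^2.
\end{equation}
The constant is optimal already for $m=n=2$.
\end{corr}

\subsection{Notation and elementary facts}\label{sec:notation}
A scalar added to a matrix stands for a multiple of the identity. Singular values $\sigma_k(X)$ and eigenvalues are listed in decreasing order, and $X_+$ is the positive part of a Hermitian $X$. Standard matrix inequalities quoted by name can be found in \citet{bhatia1997}.

Horn's inequality says that
\begin{equation}\label{eq:horn}
  \sum_kf\bigl(\sigma_k(MN)\bigr)\le\sum_kf\bigl(\sigma_k(M)\sigma_k(N)\bigr)
\end{equation}
if $f$ is continuous and nondecreasing on $[0,\infty)$ and $f(e^x)$ is convex. With $f(x)=x^p$ it gives
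\begin{equation}\label{eq:young}
  2\Phi_p(A,B)\le\tr A^p+\tr B^p,
\end{equation}
so $D_p$ is defined for all $p>0$. The affinity is continuous, symmetric, and homogeneous of degree $p/2$ in each argument. For vectors $x,y$ we have $\Phi_p(xx^*,yy^*)=|\ip xy|^p$.

Let Hermitian matrices $M,N$ have eigenvalues $x_k,y_l$ and orthonormal eigenvectors $u_k,v_l$. Their \emph{overlaps} $\omega_{kl}:=|\ip{u_k}{v_l}|^2$ form a doubly stochastic matrix, and
\begin{equation}\label{eq:overlap}
  \tr f(M)g(N)=\sum_{k,l}\omega_{kl}f(x_k)g(y_l).
\end{equation}

A \emph{factor} of $A\in\pp_n$ is a square matrix $X$ with $XX^*=A$, that is, $X=A^{1/2}U$ with $U$ unitary. If $X,Y$ are factors of $A,B$, then $X^*X$ is unitarily similar to $A$, and $X^*Y$ has the singular values of $A^{1/2}B^{1/2}$. We call $X$ and $Y$ \emph{aligned} if $X^*Y\succeq0$. By the polar decomposition, every $A$ has a factor aligned with a given $Y$.

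\section{The weighted three-point inequality}\label{sec:weighted}

For $1\le p\le2$ we have $q=2$. In this case \eqref{eq:weighted} follows from the known triangle inequality and the estimate $(u+v)^2\le u^2/\nu+v^2/(1-\nu)$. We treat the two other ranges in turn.

\subsection{The range \texorpdfstring{$p>2$}{p>2}}
Here the affinity is convex in each argument. We prolong the segment from $A$ to $B$ beyond $B$, apply convexity, and estimate the cost of the prolongation. That cost involves only linear combinations of $A$ and $B$, so the following theorem reduces it to scalars.

\citet{heinavaara2025} proved that any two Hermitian matrices $A,B$ admit a positive measure $\mu_{A,B}$ on $\reals^2$, their \emph{tracial joint spectral measure}, with the following property. If $f:\reals\to\reals$ is measurable and $f(u)/u$ is locally integrable, then for all real $x,y$,
\[
  \tr\widetilde f(xA+yB)=\int f(xa+yb)\,d\mu_{A,B}(a,b),
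  \qquad
  \widetilde f(z):=\int_0^1f(zu)\frac{1-u}{u}\,du.
\]
For $f(u)=u_+^p$ we have $\widetilde f=f/(p(p+1))$. Hence $\mu:=p(p+1)\mu_{A,B}$ satisfies
\begin{equation}\label{eq:tjsm}
  \tr(xA+yB)_+^p=\int(xa+yb)_+^p\,d\mu(a,b)\qquad(x,y\in\reals).
\end{equation}

For fixed $B\in\pp_n$ and Hermitian $X$, consider the Taylor remainder
\[
  \Bc(X):=\tr X_+^p-\tr B^p-p\tr B^{p-1}(X-B).
\]

\begin{lemma}[Remainder estimates]\label{lem:remainder}
Let $p>2$, $A,B\in\pp_n$, and $k>0$. Then
\begin{align}
  \Bc(A)&\le(p-1)D_p(A,B)^2,\label{eq:rem1}\\
  \Bc\bigl(B+k(B-A)\bigr)&\le\bigl((1+k)^p-1-pk\bigr)D_p(A,B)^2.\label{eq:rem2}
\end{align}
\end{lemma}

\begin{proof}
Since $p/2\ge1$, the Araki--Lieb--Thirring inequality \citep{araki1990} gives
\begin{equation}\label{eq:alt}
  \Phi_p(A,B)\le\tr A^{p/2}B^{p/2}.
\end{equation}
By the weighted arithmetic--geometric mean inequality,
$2(p-1)(ab)^{p/2}\le(p-2)a^p+pab^{p-1}$ for $a,b\ge0$. Sum this against the overlaps of $A$ and $B$, and use \eqref{eq:alt}, to get
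\[
  2(p-1)\Phi_p(A,B)\le(p-2)\tr A^p+p\tr AB^{p-1}.
\]
This is a rearrangement of \eqref{eq:rem1}.

Now take $\mu$ as in \eqref{eq:tjsm}. The choices $(x,y)=(\pm1,0)$ and $(0,\pm1)$ show that $a,b\ge0$ almost everywhere and that $a,b\in L^p(\mu)$. Differentiation in $x$ at $(0,1)$, justified by dominated convergence, gives $\tr AB^{p-1}=\int ab^{p-1}d\mu$. Consequently
\begin{equation}\label{eq:rem-int}
  \Bc(xA+yB)=\int\beta_b(xa+yb)\,d\mu,
  \qquad \beta_b(z):=z_+^p-b^p-pb^{p-1}(z-b).
\end{equation}
Fix $a,b\ge0$ and put $e:=b-a$. Since $e\le b$, for $v\ge0$ we have $(b+ve)_+\le(1+v)b$ and $b-ve\ge(1-v)b$. Taylor's formula therefore yields
\begin{align*}
  \beta_b(b+ke)&=p(p-1)e^2\int_0^k(k-v)(b+ve)_+^{p-2}dv
   \le\bigl((1+k)^p-1-pk\bigr)e^2b^{p-2},\\
  \beta_b(a)&=p(p-1)e^2\int_0^1(1-v)(b-ve)^{p-2}dv
   \ge(p-1)e^2b^{p-2}.
\end{align*}
Combine these two bounds and integrate, using \eqref{eq:rem-int}:
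\[
  \Bc\bigl(B+k(B-A)\bigr)\le\frac{(1+k)^p-1-pk}{p-1}\,\Bc(A).
\]
Together with \eqref{eq:rem1}, this proves \eqref{eq:rem2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:weighted} for $p>2$}]
Put $k:=(1-\nu)/\nu$ and $E:=B+k(B-A)$. Then
\[
  B=(1-\nu)A+\nu E\preceq(1-\nu)A+\nu E_+.
\]
The function $X\mapsto\Phi_p(X,C)=\|C^{1/2}XC^{1/2}\|_{p/2}^{p/2}$ is convex and nondecreasing on $\pp_n$. Applying \eqref{eq:young} to the pair $E_+,C$, we obtain
\[
  2\Phi_p(B,C)\le2(1-\nu)\Phi_p(A,C)+\nu\bigl(\tr E_+^p+\tr C^p\bigr).
\]
This eliminates $C$ from the difference
\begin{align*}
  (1-\nu)D_p(A,C)^2-D_p(B,C)^2
  &\le(1-\nu)\tr A^p+\nu\tr E_+^p-\tr B^p\\
  &=(1-\nu)\Bc(A)+\nu\Bc(E).
\end{align*}
By Lemma~\ref{lem:remainder}, the last expression is at most $D_p(A,B)^2$ times
\[
  (1-\nu)(p-1)+\nu^{1-p}-\nu-p(1-\nu)=\nu^{1-p}-1.\qedhere
\]
\end{proof}

\subsection{A determinant inequality}\label{sec:det}
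For $p<1$ we write $D_p^2$ as an integral of log-determinants. \citet{virosztek2021} used such an integration to pass from the S-divergence of \citet{sra2016} to the quantum Jensen--Shannon divergence, and a related log-determinant distance on contractions appears in \citet{sra2021}. Our estimates will compare the integrand at two different scales.

For $s>0$, define
\[
  \Lambda_s(X):=\log\det(s+|X|),\qquad
  L_s(A,B):=\Lambda_s(A)+\Lambda_s(B)-2\Lambda_s(A^{1/2}B^{1/2}).
\]
For $0<p<1$, let $d\eta_p(\tau):=\pi^{-1}p\sin(\pi p)\,\tau^{p-1}d\tau$ on $(0,\infty)$. The scalar formula $x^p=\int\log(1+x/\tau)\,d\eta_p(\tau)$ gives
\begin{equation}\label{eq:integral}
  \int_0^\infty L_s(A/\tau,B/\tau)\,d\eta_p(\tau)=s^{-p}D_p(A,B)^2.
\end{equation}

For an $n\times n$ matrix $X$, the matrix
\[
  J_X:=\col{I}{X}(1+X^*X)^{-1/2}
\]
is an isometry from $\mathbb C^n$ onto the graph of $X$. If $X,Y$ are aligned factors of $A,B$, then
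\begin{equation}\label{eq:graph}
  L_1(A,B)=-2\log|\det J_X^*J_Y|\ge0.
\end{equation}
Equality forces the contraction $J_X^*J_Y$ to be unitary. The two graphs then coincide, so $A=B$.

The next lemma drives both of our estimates for $p<1$.

\begin{lemma}[Determinant inequality]\label{lem:det}
Let $s\ge1$ and let $X,Z$ be $n\times n$ matrices. Let $\widehat X,\widehat Z$ be $2n\times n$ matrices with
\[
  P:=\widehat X^*\widehat X\succeq s+X^*X,\qquad
  Q:=\widehat Z^*\widehat Z\succeq s+Z^*Z.
\]
Then
\[
  \bigl|\det\bigl(\widehat X^*\widehat Z+(s-1)X^*Z\bigr)\bigr|
  \le s^n\sqrt{\det P\det Q}\ \frac{\det(1+|X^*Z|)}{\det(s+|X^*Z|)}.
\]
\end{lemma}

\begin{proof}
Put $K:=X^*Z$ and $w_k:=\sigma_k(K)$. We first show that
\begin{equation}\label{eq:sv}
  \sigma_k(P^{-1/2}KQ^{-1/2})\le\frac{w_k}{s+w_k}.
\end{equation}
The matrix $\mathbf K:=\left[\begin{smallmatrix}0&K\\K^*&0\end{smallmatrix}\right]$ has eigenvalues $\pm w_j$. Positivity of $[X\ \ {-Z}]^*[X\ \ {-Z}]$ gives $P\oplus Q\succeq s+\mathbf K$. Let $v$ be a unit vector orthogonal to the first $k-1$ eigenvectors of $\mathbf K$, so that $\rho:=v^*\mathbf Kv\le w_k$. If $\rho>0$, then
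\[
  \frac{v^*\mathbf Kv}{v^*(P\oplus Q)v}\le\frac{\rho}{s+\rho}\le\frac{w_k}{s+w_k}.
\]
If $\rho\le0$, the quotient is nonpositive. The left side of \eqref{eq:sv} is the $k$th eigenvalue of $(P\oplus Q)^{-1/2}\mathbf K(P\oplus Q)^{-1/2}$, so the minimax principle proves \eqref{eq:sv}.

The matrix $P^{-1/2}\widehat X^*\widehat ZQ^{-1/2}$ is a contraction. Hence the $k$th singular value of $P^{-1/2}(\widehat X^*\widehat Z+(s-1)K)Q^{-1/2}$ is at most
\[
  1+(s-1)\frac{w_k}{s+w_k}=\frac{s(1+w_k)}{s+w_k}.
\]
Take the product over $k$.
\end{proof}

\subsection{The range \texorpdfstring{$p<1$}{p<1}}
Fix $s\ge2$, $A\succ0$, and $B\succeq0$. Put
\[
  H:=(A^{1/2}BA^{1/2})^{1/2},\qquad X:=A^{1/2},\qquad Y:=A^{-1/2}H.
\]
Then $X,Y$ are factors of $A,B$ with $X^*Y=H$. For $u\in\{1,s\}$, define
\[
  E_u:=(u+H)^{-1}(A-H),\qquad G_u:=1+E_u=(u+H)^{-1}(u+A),
\]
and
\[
  \Xc_u:=\col{\sqrt s\,G_u}{A^{1/2}-sA^{-1/2}E_u}.
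\]
Since $HG_u=A-uE_u$, we have $YG_u=A^{1/2}-uA^{-1/2}E_u$. Therefore
\begin{equation}\label{eq:columns}
  \Xc_s=\col{\sqrt s\,I}{Y}G_s,\qquad
  \Xc_1=\col{\sqrt s\,G_1}{sYG_1-(s-1)X}.
\end{equation}
In the Gram matrix of $\Xc_u$, the terms linear in $E_u$ cancel:
\begin{equation}\label{eq:gram}
  \Xc_u^*\Xc_u=s+A+sE_u^*(1+sA^{-1})E_u\succeq s+A.
\end{equation}
Let $F:=A(s+A)^{-1}$ and $T_u:=F^{-1/2}E_u(1-F)^{1/2}$. Then \eqref{eq:gram} gives
\begin{equation}\label{eq:gram-det}
  \det\Xc_u^*\Xc_u=\det(s+A)\det(1+T_u^*T_u).
\end{equation}
By \eqref{eq:columns}, the left side for $u=s$ equals $\det(s+B)\det(s+A)^2/\det(s+H)^2$. Thus
\begin{equation}\label{eq:Ts}
  \log\det(1+T_s^*T_s)=L_s(A,B).
\end{equation}

\begin{lemma}[Change of scale]\label{lem:scale}
With this notation, $\log\det(1+T_1^*T_1)\le s^2L_s(A,B)$.
\end{lemma}

\begin{proof}
Put $r:=s-1$ and introduce the positive definite contractions
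\[
  R:=s^{-1}(s+H)(1+H)^{-1},\qquad R_0:=s^{-1}(s+A)(1+A)^{-1}=(1+rF)^{-1}.
\]
We have $E_1=sRE_s$, so $T_1=s\Omega T_s$ with $\Omega:=F^{-1/2}RF^{1/2}$. Moreover,
\[
  R_0^{-1}-R^{-1}=rs\bigl((s+H)^{-1}-(s+A)^{-1}\bigr)=rE_s(1-F).
\]
It follows that $R=R_0(1+rE_s(1-F)R)$. Since $R_0$ commutes with $F$,
\[
  \Omega=R_0(1+M),\qquad\text{where}\quad M:=rT_sVF^{1/2},\quad V:=(1-F)^{1/2}R.
\]

The matrix $V$ is a contraction. In addition, $VF^{1/2}$ is an off-diagonal block of
\[
  \col{(1-F)^{1/2}}{F^{1/2}}R\begin{bmatrix}(1-F)^{1/2}&F^{1/2}\end{bmatrix}.
\]
This matrix lies between $0$ and $I$, hence within operator norm distance $1/2$ of $I/2$. So $\|VF^{1/2}\|_\infty\le1/2$. Using also $NN^*\succeq0$ for $N=\sqrt2F^{1/2}-T_sV/\sqrt2$, we get
\[
  M+M^*\preceq2rF+\frac r2T_sT_s^*,\qquad MM^*\preceq\frac{r^2}4T_sT_s^*.
\]
Set $c:=r/2+r^2/4=(s^2-1)/4$. Since $1+2rF\preceq R_0^{-2}$, these bounds imply
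\[
  \Omega\Omega^*\preceq1+cR_0T_sT_s^*R_0.
\]
Hence $\sigma_k(\Omega)^2\le1+cx_k$, where $x_k:=\sigma_k(T_s)^2$. Horn's inequality \eqref{eq:horn} with $f(x)=\log(1+s^2x^2)$ now gives
\[
  \log\det(1+T_1^*T_1)\le\sum_k\log\bigl(1+s^2x_k+s^2cx_k^2\bigr)\le s^2\sum_k\log(1+x_k).
\]
The last step uses $(1+x)^a\ge1+ax+\frac12a(a-1)x^2$ for $x\ge0$ and $a=s^2\ge2$. The lemma follows from \eqref{eq:Ts}.
\end{proof}

\begin{prop}[Two-scale inequality]\label{prop:two-scale}
For all $A,B,C\in\pp_n$ and $s\ge2$,
\begin{equation}\label{eq:two-scale}
  L_1(A,C)-L_s(A,C)\le L_1(B,C)+s^2L_s(A,B)-L_1(A,B).
\end{equation}
\end{prop}

\begin{proof}
By continuity we may assume $A\succ0$ and use the notation above. Choose a factor $Z$ of $C$ aligned with $Y$. Take $\widehat X:=\Xc_1$ and $\widehat Z:=\left[\begin{smallmatrix}\sqrt s\,I\\Z\end{smallmatrix}\right]$. By \eqref{eq:columns},
\[
  \widehat X^*\widehat Z+(s-1)X^*Z=sG_1^*(1+Y^*Z).
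\]
Lemma~\ref{lem:det} applies because of \eqref{eq:gram}. Cancel $s^n$, square, take logarithms, and use \eqref{eq:gram-det}:
\[
  2\Lambda_1(A)-2\Lambda_1(H)+2\Lambda_1(Y^*Z)
  \le\log\det(1+T_1^*T_1)+L_s(A,C)+2\Lambda_1(X^*Z).
\]
After subtracting $\Lambda_1(A)+\Lambda_1(C)$ from both sides, this reads
\[
  L_1(A,B)-L_1(B,C)\le\log\det(1+T_1^*T_1)+L_s(A,C)-L_1(A,C).
\]
Lemma~\ref{lem:scale} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:weighted} for $p<1$}]
Apply \eqref{eq:two-scale} to $A/\tau$, $B/\tau$, $C/\tau$ and integrate against $\eta_p$. By \eqref{eq:integral},
\[
  (1-s^{-p})D_p(A,C)^2\le D_p(B,C)^2+(s^{2-p}-1)D_p(A,B)^2.
\]
The choice $s=\nu^{-1/p}\ge2$ gives \eqref{eq:weighted} with $q=2/p$.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}

One choice of the weight in \eqref{eq:weighted} gives the triangle inequality. Examples of size two show that the exponent cannot be raised.

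\subsection{The metric property}
First, $D_p(A,B)=0$ forces $A=B$. For $p<1$ this follows from \eqref{eq:integral} and the equality case of \eqref{eq:graph}. For $1\le p\le2$ it is part of the theorem of \citet{sra2026}. For $p>2$, inequality \eqref{eq:alt} gives $D_p(A,B)\ge\|A^{p/2}-B^{p/2}\|_2$.

Write $d:=D_p^{\gamma_p}$, so that $d^q=D_p^2$. Put $x:=d(A,B)$ and $y:=d(B,C)$. Interchanging $A$ and $C$ if necessary, we may assume $x\le y$. If $x=0$, then $A=B$ and \eqref{eq:main} is trivial. Otherwise multiply the three matrices by a common positive scalar so that $x+y=1$. Theorem~\ref{thm:weighted} with $\nu=x\le1/2$ gives
\begin{equation}\label{eq:choice}
  y\,d(A,C)^q\le y^q+x-x^q.
\end{equation}
Because $q\ge2$, the function $v\mapsto v^q-(1-v)^q$ is convex on $[1/2,1]$. Its endpoint values are $0$ and $1$, so it is at most $2v-1$ there. At $v=y$ this says $y^q-x^q\le y-x$. The right side of \eqref{eq:choice} is therefore at most $y$, and $d(A,C)\le1=x+y$.

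This proves \eqref{eq:main}, so $d$ is a metric. Any power of a metric with exponent in $(0,1]$ is again a metric. Hence $D_p^\gamma$ is a metric for $0<\gamma\le\gamma_p$.

\subsection{Optimality of the exponent}
Suppose that $D_p^\gamma$ is a metric on $\pp_n$, where $n\ge2$. Since $D_p(aI,bI)=\sqrt n\,|a^{p/2}-b^{p/2}|$, we must have $\gamma\le1$. In the following two examples, $e_1,e_2$ are orthonormal and $\varepsilon\downarrow0$.

For $p<1$, take $A=e_1e_1^*$, $C=e_2e_2^*$, and $B=vv^*$ with $v=\cos\varepsilon\,e_1+\sin\varepsilon\,e_2$. Then
\[
  D_p(A,C)^2=2,\qquad D_p(B,C)^2=2-2\sin^p\varepsilon,\qquad D_p(A,B)^2=2-2\cos^p\varepsilon.
\]
Thus $D_p(A,C)^\gamma-D_p(B,C)^\gamma$ is asymptotic to a positive multiple of $\varepsilon^p$, whereas $D_p(A,B)^\gamma=O(\varepsilon^\gamma)$. The triangle inequality forces $\gamma\le p$.

For $p>2$, take $A=e_1e_1^*$, $B=A+\varepsilon e_2e_2^*$, and $C=vv^*$ with $v=(e_1+e_2)/\sqrt2$. Then
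\[
  D_p(A,C)^2=2-2^{1-p/2},\qquad
  D_p(B,C)^2=2+\varepsilon^p-2^{1-p/2}(1+\varepsilon)^{p/2},\qquad
  D_p(A,B)^2=\varepsilon^p.
\]
Now $D_p(A,C)^\gamma-D_p(B,C)^\gamma$ is asymptotic to a positive multiple of $\varepsilon$, whereas $D_p(A,B)^\gamma=\varepsilon^{p\gamma/2}$. This forces $\gamma\le2/p$ and completes the proof of Theorem~\ref{thm:main}.\qed

\section{The Euclidean comparison}

We construct the vectors in \eqref{eq:comparison} in a real Hilbert space. This is enough, since their span embeds isometrically in $\reals^m$.

\subsection{The range \texorpdfstring{$p<1$}{p<1}}
At each scale we record the rotation that carries one graph to another, and reparametrize its angles by
\[
  \varphi(x):=\sgn(x)\sqrt{-\log\cos x},\qquad|x|<\pi/2.
\]

\begin{lemma}[Averaging two unitaries]\label{lem:unitaries}
If $\Theta,\Theta'$ are Hermitian matrices with spectra in $(-\pi/2,\pi/2)$, then
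\[
  -\log\Bigl|\det\frac{e^{i\Theta}+e^{i\Theta'}}2\Bigr|\le\frac14\|\varphi(\Theta)-\varphi(\Theta')\|_2^2.
\]
\end{lemma}

\begin{proof}
Let $x_k,y_l$ be the eigenvalues of $\Theta,\Theta'$ and let $\omega_{kl}$ be their overlaps. The matrices $\Psi:=\Theta/2+\pi/4$ and $\Psi':=\Theta'/2+\pi/4$ have spectra in $(0,\pi/2)$. With $P:=\tan\Psi\succ0$ and $Q:=\cot\Psi'\succ0$,
\[
  e^{-i\Theta/2}\,\frac{e^{i\Theta}+e^{i\Theta'}}2\,e^{-i\Theta'/2}
  =\cos\Psi\cos\Psi'+\sin\Psi\sin\Psi'=\cos\Psi\,(P+Q)\sin\Psi'.
\]
Let $a_k,b_l$ be the eigenvalues of $P,Q$ corresponding to $x_k,y_l$. The Golden--Thompson inequality gives $\tr e^{-u(P+Q)}\le\sum_{k,l}\omega_{kl}e^{-u(a_k+b_l)}$ for $u>0$. Inserting this into $\log z=\int_0^\infty(e^{-u}-e^{-uz})\,du/u$, we find
\[
  \log\det(P+Q)\ge\sum_{k,l}\omega_{kl}\log(a_k+b_l).
\]
Add $\log\det\cos\Psi+\log\det\sin\Psi'$ to both sides. Since $\omega$ is doubly stochastic, the result is
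\begin{equation}\label{eq:gt}
  \log\Bigl|\det\frac{e^{i\Theta}+e^{i\Theta'}}2\Bigr|
  \ge\sum_{k,l}\omega_{kl}\log\cos\frac{x_k-y_l}2
  =-\sum_{k,l}\omega_{kl}\,\varphi\Bigl(\frac{x_k-y_l}2\Bigr)^2.
\end{equation}

The function $\varphi$ is smooth, odd, and increasing. It is convex on $[0,\pi/2)$: for $h=-\log\cos$, the condition $2hh''\ge(h')^2$ is the elementary inequality $-\log\cos^2x\ge\sin^2x$. Thus $\varphi'$ is even and nondecreasing in $|x|$. Its integral over an interval of given length is least when the interval is centered at zero. Hence
\[
  2\Bigl|\varphi\Bigl(\frac{x-y}2\Bigr)\Bigr|\le|\varphi(x)-\varphi(y)|.
\]
Use this in \eqref{eq:gt} and apply \eqref{eq:overlap}.
\end{proof}

Let $X,Y$ be aligned factors of $A,B$. Then $J_Y^*J_X$ is invertible, so its singular values are $\cos\alpha_k$ with $0\le\alpha_k<\pi/2$. The singular value decomposition gives orthonormal bases $(y_k)$ of $\ran J_Y$ and $(x_k)$ of $\ran J_X$ with $\ip{y_k}{x_l}=\delta_{kl}\cos\alpha_k$. The spans of the pairs $y_k,x_k$ are mutually orthogonal.

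Rotate $y_k$ to $x_k$ within each of these spans, and fix their common orthogonal complement. This is the direct rotation of \citet{dk1970}. It has the form $e^{i\Theta(X,Y)}$, where $\Theta(X,Y)$ is a $2n\times2n$ Hermitian matrix with eigenvalues $\pm\alpha_k$. A check on each span shows that
\[
  e^{2i\Theta(X,Y)}=(2J_XJ_X^*-1)(2J_YJ_Y^*-1).
\]
Taking the principal logarithm shows that $\Theta$ depends continuously on the aligned pair. By \eqref{eq:graph},
\begin{equation}\label{eq:radial}
  \|\varphi(\Theta(X,Y))\|_2^2=-2\sum_k\log\cos\alpha_k=L_1(A,B).
\end{equation}

\begin{prop}[Comparison at one scale]\label{prop:hinge}
Let $X,Y,Z$ be factors of $A,B,C$, with both $X$ and $Z$ aligned with $Y$. Then
\[
  2\bigl(L_1(A,C)-L_2(A,C)\bigr)\le\|\varphi(\Theta(X,Y))-\varphi(\Theta(Z,Y))\|_2^2.
\]
\end{prop}

\begin{proof}
Write $N:=J_X^*J_Z=U|N|$ with $U$ unitary. Apply Lemma~\ref{lem:det} with $s=2$ and
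\[
  \widehat X:=\col{(1+X^*X)^{1/2}}{I},\qquad\widehat Z:=\col{U(1+Z^*Z)^{1/2}}{I}.
\]
Here $\widehat X^*\widehat Z+X^*Z=(1+X^*X)^{1/2}\,U(1+|N|)\,(1+Z^*Z)^{1/2}$, so the lemma becomes
\begin{equation}\label{eq:half-angle}
  L_1(A,C)-L_2(A,C)\le-2\log\det\frac{1+|N|}2.
\end{equation}

Let $\Theta:=\Theta(X,Y)$ and $\Theta':=\Theta(Z,Y)$. Partition the unitary $W:=e^{-i\Theta}e^{i\Theta'}$ according to $\ran J_Y$ and its orthogonal complement, both of dimension $n$. The block $W_{11}$ has the singular values of $N$. So does $W_{22}$, because $W_{11}^*W_{11}=1-W_{21}^*W_{21}$ and $W_{22}W_{22}^*=1-W_{21}W_{21}^*$.

By the Fan--Hoffman inequality, the $k$th eigenvalue of $W_{jj}+W_{jj}^*$ is at most $2\sigma_k(N)$. Fischer's determinant inequality therefore gives
\[
  |\det(1+W)|^2=\det(2+W+W^*)\le\prod_{j=1}^2\det(2+W_{jj}+W_{jj}^*)\le\det(2+2|N|)^2.
\]
Since $W$ has size $2n$ and $N$ has size $n$, this is equivalent to
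\[
  \Bigl|\det\frac{e^{i\Theta}+e^{i\Theta'}}2\Bigr|\le\det\frac{1+|N|}2.
\]
Combine this with \eqref{eq:half-angle} and Lemma~\ref{lem:unitaries}.
\end{proof}

\begin{proof}[\textbf{Proof of \eqref{eq:comparison} for $p<1$}]
Choose a factor $Y$ of $B$ and factors $X_i$ of $A_i$ aligned with $Y$. Define continuous functions with Hermitian values by
\[
  \xi_i(\tau):=\varphi\bigl(\Theta(X_i/\sqrt\tau,\,Y/\sqrt\tau)\bigr),
\]
and use the Hilbert norm $\|\xi\|^2=\int\|\xi(\tau)\|_2^2\,d\eta_p(\tau)$. Equations \eqref{eq:radial} and \eqref{eq:integral} give $\|\xi_i\|=D_p(B,A_i)$. Integrating Proposition~\ref{prop:hinge} gives
\[
  \|\xi_i-\xi_j\|^2\ge2(1-2^{-p})D_p(A_i,A_j)^2=\kappa_pD_p(A_i,A_j)^2.\qedhere
\]
\end{proof}

\subsection{The range \texorpdfstring{$1\le p\le2$}{1<=p<=2}}
We use two known facts. First, for $1\le r\le2$ and any square matrix $M$, the function $P\mapsto\tr(M^*P^rM)^{1/r}$ is convex on $\pp_n$ \citep{cl2008}. Second, if $B\succ0$ and $A\succeq0$, then $\Phi_p(\cdot,A)$ is differentiable at $B$, with gradient
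\begin{equation}\label{eq:gradient}
  \tfrac p2B^{-1/2}(B^{1/2}AB^{1/2})^{p/2}B^{-1/2}
\end{equation}
\citep[Lemma~3.1]{sra2026}. The application of Carlen--Lieb convexity in the coordinates $P_i$ below is due to \citet{vo2026}. We add a tangent-plane argument, in the spirit of the construction of comparison configurations by \citet{lpz2019}.

\begin{proof}[\textbf{Proof of \eqref{eq:comparison} for $1\le p\le2$}]
Suppose first that $B\succ0$, and choose a basis in which $B=\diag(b_1,\dots,b_n)$. Define a real inner product on Hermitian matrices by
\[
  \ip PQ_B:=\sum_{k,l}c_{kl}P_{kl}\overline{Q_{kl}},\qquad
  c_{kl}:=\frac p2\,\frac{b_k^2-b_l^2}{b_kb_l(b_k^p-b_l^p)}>0,
\]
with the limiting value $c_{kl}=b_k^{-p}$ when $b_k=b_l$. In particular, $\ip{B^p}{P}_B=\tr P$.

Put $P_i:=(B^{1/2}A_iB^{1/2})^{p/2}$, so that $\tr P_i=\Phi_p(B,A_i)$. The function
\[
  f_j(P):=\Phi_p(B^{-1/2}P^{2/p}B^{-1/2},A_j)
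\]
is homogeneous of degree one. It is convex by the Carlen--Lieb theorem with $r=2/p$ and $M=B^{-1/2}A_j^{1/2}$. By \eqref{eq:gradient} and the Daleckii--Krein formula for the derivative of $P^{2/p}$, its derivative at $B^p$ is $\ip{\cdot}{P_j}_B$. Convexity and homogeneity imply $f_j(P)\ge\ip{P}{P_j}_B$ on $\pp_n$. Taking $P=P_i$, we obtain
\begin{equation}\label{eq:minorant}
  \Phi_p(A_i,A_j)\ge\ip{P_i}{P_j}_B.
\end{equation}

In particular, $\rho_i:=\tr A_i^p-\ip{P_i}{P_i}_B\ge0$. Let $e_1,\dots,e_m$ be the standard basis of $\reals^m$, and set $\xi_i:=(P_i-B^p)\oplus\sqrt{\rho_i}\,e_i$. Then
\[
  \|\xi_i\|^2=\tr A_i^p+\tr B^p-2\tr P_i=D_p(B,A_i)^2.
\]
For $i\ne j$, inequality \eqref{eq:minorant} gives
\[
  \|\xi_i-\xi_j\|^2=\tr A_i^p+\tr A_j^p-2\ip{P_i}{P_j}_B\ge D_p(A_i,A_j)^2.
\]
If $B$ is singular, apply this to $B+\varepsilon I$. The resulting configurations in $\reals^m$ stay bounded as $\varepsilon\downarrow0$, and any limit point satisfies \eqref{eq:comparison}.
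\end{proof}

\subsection{Optimality of the constant}
Inequality \eqref{eq:quasi} follows from \eqref{eq:comparison} with $m=2$ and the Euclidean triangle inequality. For $1\le p\le2$, the choice $A=B\ne C$ shows that its constant is optimal. The next example covers $p<1$ and finishes the proof of Theorem~\ref{thm:comparison}.

\begin{example}[An extremal triple]\label{ex:tight}
Let $0<p<1$. Take $A=e_1e_1^*$, $C=e_2e_2^*$, and $B=vv^*$ with $v=(e_1+e_2)/2$. Then
\[
  D_p(A,C)^2=2,\qquad D_p(A,B)^2=D_p(B,C)^2=1-2^{-p}=\kappa_p/2,
\]
so \eqref{eq:quasi} holds with equality.
\end{example}

\begin{rmk}[The constant for $p>2$]
Theorem~\ref{thm:main} gives the optimal exponent for every $p$, but Theorem~\ref{thm:comparison} gives the optimal constant only for $p\le2$. We have not determined the best constant in \eqref{eq:quasi} for $p>2$.
\end{rmk}

\section{Block matrices and barycenters}

Both applications are quadratic consequences of Theorem~\ref{thm:comparison}. For the first, we identify block norms with affinities as in \citet[Section~4]{sra2026}.

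\begin{proof}[\textbf{Proof of Theorem~\ref{thm:block}}]
Write $H_{ij}=X_i^*X_j$ and put $A_i:=X_iX_i^*$. The matrices $X_i^*X_j$ and $A_i^{1/2}A_j^{1/2}$ have the same nonzero singular values, so $K_{ij}=\Phi_p(A_i,A_j)$. Abbreviate $\kappa:=\kappa_p$ and $\lambda:=\lambda_p$, and note that $\lambda^2=2-\kappa$.

By \eqref{eq:quasi}, $\kappa D_p(A,C)^2\le2D_p(A,B)^2+2D_p(B,C)^2$. Apply this to $A=r_1^{2/p}A_1$, $B=r_2^{2/p}A_2$, and $C=r_3^{2/p}A_3$, where $r_i\ge0$. We obtain
\[
  \lambda^2(r_1^2K_{11}+r_3^2K_{33})+4r_2^2K_{22}
  -4r_1r_2K_{12}-4r_2r_3K_{23}+2\kappa r_1r_3K_{13}\ge0.
\]
Given $c_1,c_2,c_3\ge0$, choose $r_1=c_1/\sqrt\lambda$, $r_2=\sqrt\lambda\,c_2/2$, and $r_3=c_3/\sqrt\lambda$. Since $\kappa/\lambda\le1$ and $K_{13}\ge0$,
\[
  \lambda\sum_ic_i^2K_{ii}-2c_1c_2K_{12}-2c_2c_3K_{23}+2c_1c_3K_{13}\ge0.
\]
Thus the quadratic form in \eqref{eq:block} is nonnegative at $(c_1,-c_2,c_3)$. Up to a permutation and an overall sign, every vector in $\reals^3$ either has this form or has nonnegative entries. The latter case is immediate because all $K_{ij}\ge0$.

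For optimality when $p<1$, let $[H_{ij}]$ be the Gram matrix of $e_1$, $(e_1+e_2)/\sqrt2$, $e_2$. With a factor $\lambda$ on the diagonal, the matrix in \eqref{eq:block} has least eigenvalue $\lambda-2^{(1-p)/2}$. When $p\ge1$, the matrix with all entries equal to one shows that $\lambda\ge1$ is necessary.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:variance}}]
For any $B$, the vectors in \eqref{eq:comparison} satisfy
\[
  \sum_iw_iD_p(B,A_i)^2
  =\Bigl\|\sum_iw_i\xi_i\Bigr\|^2+\sum_{i<j}w_iw_j\|\xi_i-\xi_j\|^2
  \ge\kappa_p\sum_{i<j}w_iw_jD_p(A_i,A_j)^2.
\]
With two equal weights, Example~\ref{ex:tight} gives equality for $p<1$. For $1\le p\le2$, equality holds for $A_1=0$, $A_2=I$, and $B=2^{-2/p}I$.
\end{proof}

\section*{AI usage}
The results and text of this paper were produced by an AI model. No numerical or symbolic computation enters the proofs.

\end{document}
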